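\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathsf{Bin}}

\title{A Short Proof of the Metastable Density Bounds\\ for the Contact Process on Power Law Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mountford, Valesin and Yao determined, up to constant factors, the metastable density of the contact process with small infection rate on the configuration model with power law degrees of exponent $a>2$. We give a short, self-contained proof of their theorem, including the logarithmic corrections and all subexponential times. The lower bound comes from a union bound in the finite graph, which covers all three regimes and proves exponentially long survival along the way. The upper bound comes from one inequality for the time that a vertex spends infected.
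\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Mountford, Valesin and Yao \cite{MVY}. We begin with the process and the graph that the theorem concerns.

In the contact process with rate $\lambda>0$ on a locally finite graph, each vertex is healthy or infected. An infected vertex recovers at rate $1$, and it transmits the infection along each incident edge at rate $\lambda$. Parallel edges act independently and loops play no role. We write $\xi^A_t$ for the set of infected vertices at time $t$ when the initial set is $A$. General background can be found in \cite{Lig}.

Let $p$ be a probability measure on $\mathbb N$ such that, for some $a>2$,
\begin{equation}\label{eq:p}
p(\{0,1,2\})=0,\qquad 0<\liminf_{j\to\infty}j^ap(j)\le\limsup_{j\to\infty}j^ap(j)<\infty .
\end{equation}
The configuration model $G_n$ has vertex set $V_n=\{v_1,\dots,v_n\}$. The vertices receive independent numbers of half-edges with law $p$. If the total is odd, a uniformly chosen vertex receives one more. The half-edges are then paired uniformly at random to form the edges. The symbol $\P$ refers to the graph and the process together.

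Chatterjee and Durrett \cite{CD} discovered that on $G_n$ the infection lasts for a stretched exponential time however small $\lambda$ is. For $a>3$ they also bounded its density between two powers of $\lambda$. The survival time was shown to be exponential in \cite{MMVY}, and the exact order of the density was found in \cite{MVY}.

\begin{theorem}[{\cite[Theorem 1.1]{MVY}}]\label{thm:main}
There are $c,C>0$, depending only on $p$, with the following property. If $\lambda>0$ is small enough, $t_n\to\infty$ and $\log t_n=o(n)$, then
\[
\P\left(c\rho_a(\lambda)\le\frac{|\xi^{V_n}_{t_n}|}{n}\le C\rho_a(\lambda)\right)\xrightarrow{n\to\infty}1,
\]
where
\[
\rho_a(\lambda)=\begin{cases}
\lambda^{1/(3-a)}&\text{if }2<a\le 5/2,\\
\lambda^{2a-3}\log^{2-a}(1/\lambda)&\text{if }5/2<a\le3,\\
\lambda^{2a-3}\log^{4-2a}(1/\lambda)&\text{if }a>3.
\end{cases}
\]
\end{theorem}

The proof in \cite{MVY} first shows that the density converges to the survival probability on a Galton--Watson tree. That step relies on the long survival results of \cite{CD,MMVY}. The survival probability is then bounded from below by a branching process or by a chain of stars, according to the value of $a$. It is bounded from above by a long case analysis of the ways in which the infection can leave a truncated tree. Related asymptotics have since been obtained on other scale-free graphs \cite{Can,LMSV,GG}, and on trees whose large degrees are truncated \cite{FJ}. For the untruncated tree, \cite{FJ} takes its upper bound from \cite{MVY}.

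We use none of these results, and we do not need (or reprove) the convergence of the density. Our lower bound is proved directly in $G_n$.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for every small enough $\lambda$, there is $c_\lambda>0$ for which
\[
\inf_{t\le e^{c_\lambda n}}\P\big(|\xi^{V_n}_t|\ge c\rho_a(\lambda)n\big)\xrightarrow{n\to\infty}1 .
\]
\end{proposition}

The tree enters only in the upper bound. Let $\mu=\sum_jjp(j)$ and $q(j)=jp(j)/\mu$. Let $\T$ be the Galton--Watson tree in which the degree of the root $o$ has law $p$ and all other degrees have law $q$. Let $\gamma(\lambda)$ be the probability, averaged over $\T$, that the infection started at $o$ reaches infinitely many vertices.

\begin{proposition}\label{prop:tree}
There is $C>0$ such that $\gamma(\lambda)\le C\rho_a(\lambda)$ for all small enough $\lambda$.
\end{proposition}

\begin{proposition}\label{prop:transfer}
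If $\lambda,\eps>0$ and $t_n\to\infty$, then $\P\big(|\xi^{V_n}_{t_n}|>(\gamma(\lambda)+\eps)n\big)\to0$.
\end{proposition}

The three propositions together give Theorem \ref{thm:main}; take $\eps=\rho_a(\lambda)$ in the last one. Proposition \ref{prop:transfer} is a routine consequence of duality and local convergence. It is argued in this way in \cite{CD,MVY}, and a general version appears in \cite{JLuM}.

We now explain the other two proofs. Put $L=\log(1/\lambda)$ and
\begin{equation}\label{eq:Ka}
K_a(\lambda)=\begin{cases}
\lambda^{-1/(3-a)}&\text{if }2<a\le5/2,\\
\lambda^{-2}L&\text{if }5/2<a\le3,\\
\lambda^{-2}L^2&\text{if }a>3,
\end{cases}
\qquad\text{so that}\qquad \rho_a(\lambda)=\lambda K_a(\lambda)^{2-a}.
\end{equation}
These three scales, and their interpretation as the degree at which a vertex can keep the epidemic going, are due to \cite{MVY}.

\medskip\noindent$\bullet$ \textbf{Lower bound.} Let $K$ be a large multiple of $K_a(\lambda)$. We find $3N$ disjoint stars with $K$ leaves each, where $N$ is of order $nK^{1-a}$. Fix two disjoint sets $A$ and $B$, each made of $N$ of the hubs of these stars. We show that, for a suitable $T$, there is an infection path from $A$ at time $0$ to $B$ at time $T$, except with probability $O(e^{-4N})$. This probability is taken over the graph as well as the dynamics, so the edges can be revealed as the infection needs them. There are at most $27^N$ pairs $(A,B)$, and $27<e^4$. Hence all pairs are linked during exponentially many consecutive time intervals, which forces $2N$ hubs to be infected at the end of each interval. These hubs infect of order $\lambda KN$ leaves, and $\lambda KN$ is of order $\rho_a(\lambda)n$.

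Keeping many vertices of high degree infected from one time step to the next is a familiar scheme \cite{CD,BNNS,JLM}. Union bounds over sets of linear size are classical for expansion, and Cator and Don \cite{CaD} apply them to edge counts for the contact process. Here the union bound is applied to infection paths, so no expander has to be constructed. Our estimate for a single star uses a variant of a test function of Pemantle \cite[Section 4]{Pem}; see also \cite{BBCS,HD}.

\medskip\noindent$\bullet$ \textbf{Upper bound.} On a tree in which all degrees except that of $o$ are at most $1/(8\lambda^2)$, the expected time that $o$ spends infected is at most $e^{16\lambda^2\deg(o)}$. An estimate of this form is due to Fernley and Jacob \cite[Lemma 5.1]{FJ}. We prove it in a few lines from Dynkin's formula and Jensen's inequality, using the weights $(2\lambda)^{|x|}$ of \cite[Lemma 5.1]{MVY}. It yields one inequality that bounds the survival probability from a vertex by those from the nearest vertices of large degree. We apply this inequality at the root and, if $a>5/2$, once more at a neighbour of the root. For $a>3$, a fractional moment produces the second power of $L$.

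\medskip
Section \ref{s:setup} fixes notation. Section \ref{s:star} contains two survival estimates, which are used in Section \ref{s:lower} to prove Proposition \ref{prop:lower}. Section \ref{s:ext} contains the extinction estimate, which is used in Section \ref{s:upper} to prove Proposition \ref{prop:tree}. The Appendix proves Proposition \ref{prop:transfer}.

\section{Setup and notation}\label{s:setup}

\subsection{Graphical construction}

Each vertex carries a Poisson process of \emph{recovery marks} with rate $1$. Each half-edge carries a Poisson process of \emph{arrows} with rate $\lambda$, which point from its own vertex to the vertex of its partner. These processes, collectively the \emph{marks}, are independent of each other and of the pairing. An \emph{infection path} moves forward in time, avoids recovery marks, and changes vertex finitely often, always along an arrow. We write $(x,t)\to(y,t')$ if such a path joins the two points, and use the same notation for sets of points. Then $\xi^A_t=\{y:A\times\{0\}\to(y,t)\}$. The process \emph{confined} to a subgraph uses only the marks of that subgraph.

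On a finite graph with vertex set $V$, the size $|\xi^V_t|$ is stochastically nonincreasing in $t$, because a path from time $0$ contains a path from any later time. Reversing time and the arrows gives the duality relation
\begin{equation}\label{eq:dual}
|\xi^V_t|\ \text{ has the same law as }\ |\{v\in V:\xi^v_t\ne\varnothing\}|.
\end{equation}

\subsection{Estimates for $p$, $q$ and binomial variables}

By \eqref{eq:p}, for all $x\ge2$ we have $p[x,\infty)\ge cx^{1-a}$ and
\begin{equation}\label{eq:tails}
q(x,\infty)\le Cx^{2-a},\qquad
\sum_{j\le x}jq(j)\le\begin{cases}Cx^{3-a}&\text{if }a<3,\\ C\log x&\text{if }a=3,\\ \nu:=\sum_jjq(j)<\infty&\text{if }a>3.\end{cases}
\end{equation}
For a binomial variable $Z$ we use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\P(Z\ge2\E Z)\le e^{-\E Z/3},\qquad \P(Z\le\E Z/2)\le e^{-\E Z/8}.
\end{equation}
If each of $k$ events has conditional probability at most $\pi$ given the past, then the number that occur is stochastically at most $\Bin(k,\pi)$. The same holds with ``at least'' in both places.

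\subsection{Notation}

The letters $c,C,\delta$ denote positive constants that depend only on $p$ and may change from line to line. ``Small $\lambda$'' means below a threshold that depends only on $p$. ``With high probability'' refers to $n\to\infty$ with $\lambda$ fixed. The generator of the contact process is $\Omega$. We write $|A|$ for the cardinality of a finite set, $|I|$ for the Lebesgue measure of a set of times, and $|x|$ for the distance from a vertex $x$ of a tree to the root.

\section{Survival estimates on a star and across an edge}\label{s:star}

The first lemma says that the hub of a large star is likely to be infected at any given time in a long interval.

\begin{lemma}\label{lem:star}
For each $\eps\in(0,1)$ there is $C_\eps$ such that the following holds. Suppose that $\lambda\le1$, $T\ge2$ and $\lambda^2K\ge C_\eps\log T$. Then, on the star with hub $o$ and $K$ leaves, $\P(o\notin\xi^o_t)\le\eps$ for all $t\le T$.
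\end{lemma}

\begin{proof}
Put $\eta=\eps/3$, $z=1-\eta\lambda$ and $w=\eta\lambda^2K/6$. Choose $C_\eps$ so that the hypotheses imply $1/\eta\le3w$ and $Te^{-w}\le\eta$. For a configuration $\xi$ with $j$ infected leaves, let
\[
f(\xi)=z^j\ \text{ if }o\notin\xi,\qquad f(\xi)=\eta z^j\ \text{ if }o\in\xi .
\]
Note that $z^{-1}-1\le2\eta\lambda$. If $o\notin\xi$, then
\[
\Omega f/f=j(z^{-1}-1)-\lambda j(1-\eta)\le0 .
\]
If $o\in\xi$, then $f\le\frac13e^{-\eta\lambda j}$ and
\[
\Omega f/f=(\eta^{-1}-1)+j(z^{-1}-1)-\eta\lambda^2(K-j)\le3(\eta\lambda j-w).
\]
Since $e^{-x}(x-w)\le e^{-w}$ for all $x$, we have $\Omega f\le e^{-w}$ in both cases. Therefore $\E f(\xi^o_t)\le\eta+Te^{-w}\le2\eta$ for $t\le T$.

Now let $g(\xi)=\one\{o\notin\xi\}$. Bernoulli's inequality gives $\eta\lambda jg\ge(1-z^j)g\ge g-f$, so
\[
\Omega g\le1-\lambda jg\le1-(g-f)/\eta .
\]
Thus $u(t)=\E g(\xi^o_t)$ satisfies $u(0)=0$ and $u'\le(3\eta-u)/\eta$ on $[0,T]$. It follows that $u\le3\eta=\eps$ on this interval.
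\end{proof}

The second lemma says that a vertex which is infected for a long time keeps a neighbour infected for a long time. Let $I\subset[0,T]$ be a fixed measurable set, and consider a half-edge $h$ whose arrows point to a vertex $y$. Define
\begin{equation}\label{eq:J}
J=\left\{t\in[0,T]:\begin{array}{l}h\text{ has an arrow in }I\cap[t-1,t],\text{ and}\\ y\text{ has no recovery mark in }[t-1,t]\end{array}\right\}.
\end{equation}
If the vertex of $h$ is infected throughout $I$, then $y$ is infected throughout $J$.

\begin{lemma}\label{lem:edge}
If $\lambda\le1/24$ and $|I|\ge\lambda^{-2}$, then $\P(|J|<\lambda^2|I|)\le96\lambda$.
\end{lemma}

\begin{proof}
We have $\P(t\in J)\ge e^{-1}(1-e^{-\lambda|I\cap[t-1,t]|})\ge\frac\lambda6|I\cap[t-1,t]|$. Integrating over $t$,
\[
\E|J|\ge\frac\lambda6(|I|-1)\ge\frac{\lambda|I|}{12}\ge2\lambda^2|I|.
\]
The events $\{t\in J\}$ and $\{t'\in J\}$ are independent when $|t-t'|>1$, so $\operatorname{Var}|J|\le2\E|J|$. By Chebyshev's inequality, $\P(|J|<\frac12\E|J|)\le8/\E|J|\le96\lambda$.
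\end{proof}

\section{Proof of Proposition \ref{prop:lower}: the lower bound}\label{s:lower}

Throughout this section $\lambda$ is small and fixed, and $n$ is large.

\subsection{Choice of parameters}

Fix $b>0$ such that $p[4k,\infty)\ge5bk^{1-a}$ for all $k\ge1$. With a constant $C_1$ to be chosen below, set
\[
\eps=e^{-11},\qquad K=\lceil C_1K_a(\lambda)\rceil,\qquad N=\lceil bK^{1-a}n\rceil,\qquad Q=\frac{512\mu n}{K}.
\]
With $C_2=1024\mu/b$, we have $Q\le C_2K^{a-3}\cdot KN/2$. We also need a time $T$ and an integer $r$.

\medskip\noindent\textbf{Case $2<a\le5/2$.} Take $r=0$ and $T=\eps$, and choose $C_1$ with $C_1^{3-a}\ge2C_2/\eps$. Then
\begin{equation}\label{eq:par1}
\frac{\lambda T}2\cdot\frac{KN}2\ge Q .
\end{equation}

\noindent\textbf{Case $a>5/2$.} If $a\le3$, let $r\ge0$ be a constant integer with $(3/2)^r\ge C_2$. If $a>3$, let $r=\lceil8aL\rceil$, so that $(3/2)^r\ge\lambda^{-3a}$. Take $T=2\lambda^{-2r-2}$. Then $\log T\le C\lambda^2K_a(\lambda)$ with $C$ independent of $C_1$, so we can choose $C_1$ such that $\lambda^2K\ge C_\eps\log T$. Since $K\le\lambda^{-3}$ for small $\lambda$, we have $(3/2)^r\ge C_2K^{a-3}$, and hence
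\begin{equation}\label{eq:par2}
\Big(\frac32\Big)^r\cdot\frac{KN}2\ge Q .
\end{equation}

In both cases, on a star with hub $o$ and $K$ leaves,
\begin{equation}\label{eq:hub}
\P(o\notin\xi^o_t)\le\eps\qquad\text{for all }t\le T .
\end{equation}
In the second case this is Lemma \ref{lem:star}. In the first it holds because a recovery mark falls at $o$ before time $T$ with probability at most $T=\eps$.

\subsection{Disjoint stars}

Choose $j_0\ge1$ with $\sum_{j>j_0}jp(j)<1/40$, and put $\alpha=1/(40j_0)$. By the law of large numbers, the following hold with high probability:
\begin{itemize}
\item there are at most $2\mu n$ half-edges;
\item the vertices of degree above $j_0$ carry at most $n/40$ half-edges, so any set of at most $\alpha n$ vertices carries at most $n/20$;
\item at least $4N$ vertices have degree at least $4K$.
\end{itemize}
We condition on such a degree sequence, and fix $4N$ vertices of degree at least $4K$, called \emph{candidates}.

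The pairing can be revealed one edge at a time. We select an unpaired half-edge, by any rule based on the edges and marks seen so far, and its partner is then uniform among the other unpaired half-edges. Call a vertex \emph{touched} if it is a candidate or has a paired half-edge. We always select half-edges at touched vertices. A pairing is a \emph{collision} if the partner also belongs to an already touched vertex.

During the first $8KN+3Q$ pairings, at most $12KN+3Q$ vertices are touched. This is less than $\alpha n$ for small $\lambda$, because $a>2$ and $K\to\infty$ as $\lambda\to0$. There are at least $3n$ half-edges in all, so
\begin{equation}\label{eq:coll}
\text{given the past, each of these pairings is a collision with probability at most }\tfrac1{60}.
\end{equation}

\begin{lemma}\label{lem:stars}
With high probability, at most $8KN$ pairings reveal $3N$ vertex-disjoint stars with $K$ leaves each, in which every hub still has at least $K$ unpaired half-edges.
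\end{lemma}

\begin{proof}
Designate $2K$ half-edges at each candidate. Pair the designated half-edges in turn, skipping those that are already paired. By \eqref{eq:coll} and \eqref{eq:chernoff}, with high probability there are at most $KN/2$ collisions. They involve at most $KN$ half-edges, so at least $3N$ candidates have fewer than $K$ half-edges involved in collisions. At such a candidate, at least $K$ designated half-edges led to previously untouched vertices, and we take $K$ of these vertices as its leaves. At least $K$ of its other half-edges are unpaired.
\end{proof}

Let $H$ be the set of the $3N$ hubs. Let $\P'$ denote probability conditioned on the degrees and on a successful outcome of this construction. No mark has been revealed so far.

\subsection{Linking two sets of hubs}

\begin{lemma}\label{lem:link}
If $A,B\subset H$ are disjoint and $|A|=|B|=N$, then
\[
\P'\big(A\times\{0\}\not\to B\times\{T\}\big)\le(r+3)e^{-4N}.
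\]
\end{lemma}

\begin{proof}
We reveal further edges and marks. At any stage, an \emph{$\ell$-list} is a set $X$ of unpaired half-edges, none of them at a vertex of $B$, with two properties. First, their arrows have not been revealed. Second, for each $h\in X$ we know a set $I_h\subset[0,T]$ with $|I_h|\ge\ell$, throughout which the vertex of $h$ is infected from $A\times\{0\}$.

To \emph{use} $h\in X$ is to reveal its arrows and then, only if one of them falls in $I_h$, to reveal its partner. If the partner belongs to $v\in B$, we say that $v$ is \emph{hit}. In that case we know a time $t_v\le T$ with $A\times\{0\}\to(v,t_v)$. All pairings below arise in this way, so a hub of $B$ that has not been hit still has at least $K$ unpaired half-edges.

There are four steps, the second of which consists of at most $r$ rounds. We stop as soon as a step or round fails. It suffices to show that each one fails with conditional probability at most $e^{-4N}$.

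\medskip\noindent\textbf{1) The hubs of $A$ stay infected.} Reveal the marks of the stars with hubs in $A$. For $u\in A$, run the process started from $u$ and confined to its star. By \eqref{eq:hub} and Markov's inequality, $u$ is healthy for more than half of $[0,T]$ with probability at most $2\eps$. These events are independent, so the probability that at least $N/2$ of them occur is at most $2^N(2\eps)^{N/2}\le e^{-4N}$. Otherwise, the unpaired half-edges at the remaining hubs of $A$ form a $(T/2)$-list $X_0$ with $|X_0|\ge KN/2$.

\medskip\noindent\textbf{2) The list grows.} The aim of this step is an $\ell$-list $X$ with
\begin{equation}\label{eq:goal}
|X|\min(1,\lambda\ell)\ge Q .
\end{equation}
If $a\le5/2$, then $X_0$ already has this property by \eqref{eq:par1}. So let $a>5/2$, and put $\ell_j=\lambda^{2j}T/2$. Note that $\ell_j\ge\lambda^{-2}$ for $j\le r$.

Suppose that $j<r$ and that we have an $\ell_j$-list $X_j$ with $KN/2\le|X_j|<Q$. In one round we use the half-edges of $X_j$ in turn, skipping those that have become paired. If $h$ is paired to a previously untouched vertex $y$, we reveal the recovery marks of $y$ and form the set $J$ of \eqref{eq:J} with $I=I_h$. If moreover $|J|\ge\ell_{j+1}$, we call this use of $h$ \emph{good}. We then add two other half-edges of $y$ to a new list, with $J$ as their set of times; this is possible because $\deg(y)\ge3$. Every other use is \emph{bad}. Let $X_{j+1}$ consist of the added half-edges that are still unpaired at the end of the round. It is an $\ell_{j+1}$-list.

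Let $F$ be the number of bad uses. A half-edge of $X_j$ is skipped, or an added half-edge is lost, only if it is the partner in a collision. Each collision is a bad use. So there are at least $|X_j|-2F$ good uses, and
\[
|X_{j+1}|\ge2(|X_j|-2F)-F=2|X_j|-5F .
\]
Declare the round failed if $F>|X_j|/10$. If it does not fail, then $|X_{j+1}|\ge\frac32|X_j|$.

We carry out rounds while the current list has fewer than $Q$ elements. The lists grow geometrically until a round fails, so all the rounds together make at most $3Q$ pairings, and \eqref{eq:coll} applies. By \eqref{eq:coll} and Lemma \ref{lem:edge}, each use is bad with conditional probability at most $\frac1{60}+96\lambda\le\frac1{20}$. By \eqref{eq:chernoff}, a round fails with probability at most
\[
e^{-|X_j|/60}\le e^{-KN/120}\le e^{-4N}.
\]
If no round fails, then \eqref{eq:par2} shows that $|X_j|\ge Q$ for some $j\le r$. Since $\lambda\ell_j\ge1$, this list satisfies \eqref{eq:goal}.

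\medskip\noindent\textbf{3) Half of $B$ is hit.} Use the half-edges of $X$ in turn, again skipping those that have become paired. There are at least $|X|/2$ uses. While fewer than $N/2$ hubs of $B$ have been hit, the other hubs of $B$ have at least $KN/2$ unpaired half-edges. Each use then hits a new hub with conditional probability at least
\[
\pi:=\frac12\min(1,\lambda\ell)\cdot\frac{KN/2}{2\mu n},
\]
where we used $1-e^{-x}\ge\frac12\min(1,x)$. By \eqref{eq:goal}, $\pi|X|/2\ge QKN/(16\mu n)=32N$. So the probability that fewer than $N/2$ hubs are hit in total is at most
\[
\P\big(\Bin(\lceil|X|/2\rceil,\pi)<N/2\big)\le e^{-4N}.
\]

\noindent\textbf{4) A hub of $B$ keeps the infection.} The stars with hubs in $B$ were revealed in Lemma \ref{lem:stars}, and none of their marks has been examined in Steps 1--3. By \eqref{eq:hub}, for each hub $v$ that was hit, the event that $(v,t_v)\to(v,T)$ within its star has conditional probability at least $1-\eps$. These events are conditionally independent. The probability that none of them occurs is at most $\eps^{N/2}\le e^{-4N}$. If one occurs, then $A\times\{0\}\to B\times\{T\}$.
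\end{proof}

\subsection{Completion of the proof}

For $i\ge0$, let $E_i$ be the event that $A\times\{iT\}\to B\times\{(i+1)T\}$ for all disjoint $A,B\subset H$ with $|A|=|B|=N$. There are at most $3^{3N}$ such pairs, and the law of the marks is invariant under time shifts. Hence Lemma \ref{lem:link} gives
\[
\P'(E_i^c)\le(r+3)(27e^{-4})^N\le(r+3)2^{-N}.
\]
Let $k=\lceil e^{N/2}/T\rceil$. Since $e^{1/2}<2$, the events $E_0,\dots,E_{k-1}$ all occur with high probability.

Start the process with all vertices infected. Suppose that $E_i$ occurs and that at least $2N$ hubs are infected at time $iT$. Any set $B$ of $N$ hubs is disjoint from some set $A$ of $N$ hubs that are infected at that time. So $B$ contains a hub that is infected at time $(i+1)T$. Thus fewer than $N$ hubs are healthy at time $(i+1)T$, and at least $2N$ are infected. By induction, with high probability at least $2N$ hubs are infected at time $kT$.

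For $v\in H$, let $Y_v$ count the leaves $y$ of its star such that, during $[kT,kT+1]$, there is an arrow along the star edge from $v$ to $y$ and no recovery mark at $v$ or $y$. If $v$ is infected at time $kT$, then these leaves are infected at time $kT+1$. The $Y_v$ are i.i.d.\ and independent of the process up to time $kT$. They are bounded by $K$ and have mean $Ke^{-2}(1-e^{-\lambda})\ge\lambda K/15$. By the law of large numbers and \eqref{eq:Ka}, with high probability
\[
|\xi^{V_n}_{kT+1}|\ge\frac{\lambda KN}{10}\ge\frac b{10}\lambda K^{2-a}n\ge c\rho_a(\lambda)n .
\]
Finally, $|\xi^{V_n}_t|$ is stochastically nonincreasing in $t$, and $kT\ge e^{N/2}$. This proves Proposition \ref{prop:lower} with $c_\lambda=bK^{1-a}/2$.\qed

\section{An extinction estimate on trees}\label{s:ext}

In this section $\lambda\le1/4$, trees are rooted at $o$, and $\phi(x)=(2\lambda)^{|x|}$.

\begin{lemma}\label{lem:occ}
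Let $U$ be a finite tree in which every vertex other than $o$ has degree at most $1/(8\lambda^2)$. For the contact process on $U$, let $\tau(x)=\int_0^\infty\P(x\in\xi^o_t)\,dt$. Then
\[
\tau(x)\le\tau(o)\phi(x)\quad\text{for all }x\in U,\qquad\text{and}\qquad\tau(o)\le e^{16\lambda^2\deg(o)} .
\]
\end{lemma}

\begin{proof}
A vertex $x\ne o$ has one parent and at most $1/(8\lambda^2)$ children, so
\begin{equation}\label{eq:super}
\lambda\sum_{y\sim x}\phi(y)\le\Big(\frac12+\frac14\Big)\phi(x)\qquad(x\ne o).
\end{equation}
The process is a finite Markov chain that is absorbed at $\varnothing$ in finite mean time. So $\tau$ is finite, and for any function $F$ Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
F(\varnothing)-F(\{o\})=\E\int_0^\infty\Omega F(\xi^o_t)\,dt .
\end{equation}

First take $F(\xi)=\one\{x\in\xi\}$ with $x\ne o$. This yields $\tau(x)\le\lambda\sum_{y\sim x}\tau(y)$. By \eqref{eq:super}, the maximum of $\tau/\phi$, which is positive, cannot be attained at $x$. It is therefore attained at $o$, which proves the first claim.

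Next take
\[
F(\xi)=\prod_{x\in\xi}(1-\phi(x)).
\]
Then $F(\varnothing)=1$, and $F(\xi)=0$ whenever $o\in\xi$. If $o\notin\xi$, then \eqref{eq:super} gives
\[
\Omega F(\xi)=F(\xi)\sum_{x\in\xi}\Big(\frac{\phi(x)}{1-\phi(x)}-\lambda\sum_{y\sim x,\;y\notin\xi}\phi(y)\Big)\ge0 .
\]
If $o\in\xi$, only a recovery at $o$ changes $F$. Since $\phi\le1/2$ away from $o$,
\[
\Omega F(\xi)=F(\xi\setminus\{o\})\ge e^{-2W(\xi)},\qquad\text{where }W(\xi)=\sum_{x\in\xi\setminus\{o\}}\phi(x).
\]
Insert these bounds in \eqref{eq:dynkin}, and apply Jensen's inequality to the probability measure $\tau(o)^{-1}\one\{o\in\xi^o_t\}\,dt\,d\P$. We obtain
\[
1\ge\E\int_0^\infty\one\{o\in\xi^o_t\}\,e^{-2W(\xi^o_t)}\,dt
\ge\tau(o)\exp\Big(-\frac2{\tau(o)}\sum_{x\ne o}\phi(x)\tau(x)\Big).
\]
By the first claim,
\[
\log\tau(o)\le2\sum_{x\ne o}\phi(x)^2\le2\deg(o)\sum_{k\ge1}\frac{(4\lambda^2)^k}{(8\lambda^2)^{k-1}}=16\lambda^2\deg(o).\qedhere
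\]
\end{proof}

For a vertex $x$ of a given locally finite tree, let $s(x)$ be the probability that the infection paths from $(x,0)$, in the whole tree, reach infinitely many vertices.

\begin{corollary}\label{cor:exit}
Let $U$ be a finite subtree that contains $o$ and satisfies the hypothesis of Lemma \ref{lem:occ}. Let $\partial U$ be the set of vertices outside $U$ whose parent is in $U$. Then
\[
s(o)\le e^{16\lambda^2\deg(o)}\sum_{y\in\partial U}\phi(y)s(y).
\]
\end{corollary}

\begin{proof}
Run the process started from $o$ and confined to $U$. Let $y\in\partial U$ have parent $x$. An \emph{exit to $y$} is an arrow from $x$ to $y$ at a time when $x$ is infected in this process. The expected number of exits to $y$ is $\lambda\tau(x)\le e^{16\lambda^2\deg(o)}\phi(y)$. In particular there are finitely many exits.

An infection path from $(o,0)$ that leaves $U$ first does so through an exit. So if infinitely many vertices are reached from $(o,0)$, then infinitely many are reached from the endpoint of some exit. By the strong Markov property, each successive exit to $y$ has this property with conditional probability $s(y)$. A union bound over the exits completes the proof.
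\end{proof}

\section{Proof of Proposition \ref{prop:tree}: the upper bound}\label{s:upper}

We now work on the random tree $\T$, so that $s(x)$ is a function of $\T$ and $\gamma(\lambda)=\E s(o)$. Let $\E_d$ denote expectation when the degree of the root is fixed to be $d$, and put $\sigma(d)=\E_d\,s(o)$. For a threshold $M$, let
\[
m=\sum_{j\le M}jq(j),\qquad\beta=q(M,\infty).
\]
In each case below, $M$ will be chosen so that
\begin{equation}\label{eq:M}
M\le\frac1{8\lambda^2}\qquad\text{and}\qquad2\lambda m\le\frac12 .
\end{equation}

For $k\ge1$, let $Z_k$ be the set of vertices $y$ with $|y|=k$ such that all vertices strictly between $o$ and $y$ have degree at most $M$. Let $S_k=\{y\in Z_k:\deg(y)>M\}$. Then
\begin{equation}\label{eq:count}
\E_d|Z_k|\le dm^{k-1},\qquad\E_d|S_k|\le d\beta m^{k-1}.
\end{equation}
Apply Corollary \ref{cor:exit} to $U=\{o\}\cup\bigcup_{k<R}(Z_k\setminus S_k)$, for which $\partial U=Z_R\cup\bigcup_{k<R}S_k$. By \eqref{eq:M} and \eqref{eq:count}, the series $\sum_R(2\lambda)^R|Z_R|$ has finite mean, so its terms tend to $0$ almost surely. Letting $R\to\infty$ gives the basic inequality
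\begin{equation}\label{eq:basic}
s(o)\le e^{16\lambda^2\deg(o)}\sum_{k\ge1}(2\lambda)^k\sum_{y\in S_k}s(y)\qquad\text{almost surely}.
\end{equation}

The mean of the inner sum for $k=1$ can be computed exactly:
\begin{equation}\label{eq:reroot}
\E\sum_{y\in S_1}s(y)=\mu\sum_{d>M}q(d)\sigma(d).
\end{equation}
To see this, let $y_1$ be the first child of $o$. Since $jp(j)=\mu q(j)$, the left side equals
\[
\mu\sum_jq(j)\,\E_j\big[\one\{\deg(y_1)>M\}\,s(y_1)\big].
\]
When the degree of $o$ also has law $q$, the tree consists of two i.i.d.\ halves joined by the edge $\{o,y_1\}$. We may therefore replace $y_1$ by $o$, which gives \eqref{eq:reroot}.

We now take expectations. On $\{\deg(o)>M\}$, which has probability at most $\mu\beta/M$, we use $s(o)\le1$. On the complement we use \eqref{eq:basic}, where the exponential factor is at most $e^2$. The term $k=1$ is handled by \eqref{eq:reroot}, and the terms $k\ge2$ by $s(y)\le1$, \eqref{eq:M} and \eqref{eq:count}. The result is
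\begin{equation}\label{eq:gamma}
\gamma(\lambda)\le C\Big(\frac\beta M+\lambda^2m\beta+\lambda\sum_{d>M}q(d)\sigma(d)\Big).
\end{equation}

\subsection{Case $2<a\le5/2$}

Take $M=c_1K_a(\lambda)$. Since $K_a(\lambda)\le\lambda^{-2}$ and $m\le Cc_1^{3-a}/\lambda$, condition \eqref{eq:M} holds if $c_1$ is a small enough constant. Also $1/M\le\lambda$ for small $\lambda$. Using $\sigma\le1$ in \eqref{eq:gamma}, we get
\[
\gamma(\lambda)\le C\lambda\beta\le C\lambda K_a(\lambda)^{2-a}=C\rho_a(\lambda).
\]

\subsection{Case $a>5/2$}

Take $M=1/(8\lambda^2)$. By \eqref{eq:tails}, $\beta\le C\lambda^{2a-4}$, and $\lambda m\le\lambda^\delta$ for small $\lambda$. So \eqref{eq:M} holds, and the first two terms of \eqref{eq:gamma} are at most $C\lambda^{2a-3+\delta}$. For the third term we use \eqref{eq:basic} a second time.

\begin{lemma}\label{lem:sigma}
There are $c_2,\delta>0$ such that, for small $\lambda$, we have $\sigma(d)\le\lambda^\delta$ whenever $d\le c_2K_a(\lambda)$.
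\end{lemma}

\begin{proof}
Let $\kappa\in(0,1]$ satisfy $(2\lambda)^\kappa m\le1/2$. We have $s(o)\le s(o)^\kappa$, the function $x\mapsto x^\kappa$ is subadditive, and $s(y)\le1$. Hence \eqref{eq:basic} and \eqref{eq:count} give
\begin{equation}\label{eq:frac}
\sigma(d)\le e^{16\kappa\lambda^2d}\sum_{k\ge1}(2\lambda)^{\kappa k}\,\E_d|S_k|\le2d\beta(2\lambda)^\kappa e^{16\kappa\lambda^2d}.
\end{equation}

If $5/2<a\le3$, take $\kappa=1$. For $d\le c_2\lambda^{-2}L$, \eqref{eq:frac} becomes
\[
\sigma(d)\le CL\,\lambda^{2a-5-16c_2}.
\]
If $a>3$, take $\kappa=2\log(2\nu)/L$. This is allowed, since $m\le\nu$ and $(2\lambda)^\kappa\le\lambda^{\kappa/2}=1/(2\nu)$. For $d\le c_2\lambda^{-2}L^2$, \eqref{eq:frac} becomes
\[
\sigma(d)\le CL^2\lambda^{2a-6-32c_2\log(2\nu)}.
\]
In both cases the exponent of $\lambda$ is positive when $c_2$ is small enough.
\end{proof}

Split the sum in \eqref{eq:gamma} at $c_2K_a(\lambda)$. Below this value use Lemma \ref{lem:sigma}, and above it use $\sigma\le1$ and \eqref{eq:tails}. We conclude that
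\[
\gamma(\lambda)\le C\lambda^{2a-3+\delta}+C\lambda K_a(\lambda)^{2-a}\le C\rho_a(\lambda),
\]
which proves Proposition \ref{prop:tree}.\qed

\section{Appendix: Proof of Proposition \ref{prop:transfer}}

We use the standard local limit of the configuration model; see \cite[Chapter 4]{vdH}. For fixed $R$, the balls of radius $R$ around $v_1$ and $v_2$ in $G_n$ are disjoint with high probability, and they converge jointly in law to two independent copies of the ball of radius $R$ around $o$ in $\T$. (Reveal the two balls edge by edge. During any bounded number of pairings, the law of large numbers shows that the next partner belongs to a new vertex of degree $j$ with probability tending to $q(j)$.)

Fix $R$ and $t$. For a vertex $v$, let $\chi_v$ indicate that some infection path from $(v,0)$ either reaches distance $R$ from $v$ or lasts until time $t$. This variable depends only on the ball of radius $R$ around $v$ and its marks. Let $\gamma_{R,t}$ be the mean of $\chi_o$ on $\T$. The process confined to a finite ball dies out, so
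\[
\lim_{R\to\infty}\lim_{t\to\infty}\gamma_{R,t}=\gamma(\lambda).
\]
Choose $R$ and $t$ with $\gamma_{R,t}<\gamma(\lambda)+\eps$.

In $G_n$, the local limit gives $\E\chi_{v_1}\to\gamma_{R,t}$ and $\E[\chi_{v_1}\chi_{v_2}]\to\gamma_{R,t}^2$. By exchangeability and Chebyshev's inequality, $n^{-1}\sum_v\chi_v\to\gamma_{R,t}$ in probability. Once $t_n\ge t$, we have $\one\{\xi^v_{t_n}\ne\varnothing\}\le\chi_v$ for every $v$. The proposition now follows from \eqref{eq:dual}.\qed

\begin{thebibliography}{99}

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. \emph{On the spread of viruses on the internet}. Proc.\ 16th ACM--SIAM Symposium on Discrete Algorithms (2005), 301--310.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. \emph{Survival and extinction of epidemics on random graphs with general degree}. Ann.\ Probab.\ 49 (2021), 244--286.

\bibitem{Can} V.~H.~Can. \emph{Metastability for the contact process on the preferential attachment graph}. arXiv:1502.05633.

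\bibitem{CaD} E.~Cator and H.~Don. \emph{Explicit bounds for critical infection rates and expected extinction times of the contact process on finite random graphs}. arXiv:1804.03753.

\bibitem{CD} S.~Chatterjee and R.~Durrett. \emph{Contact processes on random graphs with power law degree distributions have critical value 0}. Ann.\ Probab.\ 37 (2009), 2332--2356.

\bibitem{FJ} J.~Fernley and E.~Jacob. \emph{Targeted immunisation thresholds for the contact process on power-law trees}. arXiv:2312.04438.

\bibitem{GG} P.~Gracar and A.~Grauer. \emph{The contact process on scale-free geometric random graphs}. arXiv:2208.08346.

\bibitem{vdH} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press (2024).

\bibitem{HD} X.~Huang and R.~Durrett. \emph{The contact process on random graphs and Galton--Watson trees}. ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ 17 (2020), 159--182.

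\bibitem{JLM} E.~Jacob, A.~Linker and P.~M\"orters. \emph{Metastability of the contact process on fast evolving scale-free networks}. Ann.\ Appl.\ Probab.\ 29 (2019), 2654--2699.

\bibitem{JLuM} B.~Jahnel, L.~L\"uchtrath and C.~M\"onch. \emph{Phase transitions for contact processes on sparse random graphs via metastability and local limits}. arXiv:2505.22471.

\bibitem{Lig} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer (1999).

\bibitem{LMSV} A.~Linker, D.~Mitsche, B.~Schapira and D.~Valesin. \emph{The contact process on random hyperbolic graphs: metastability and critical exponents}. Ann.\ Probab.\ 49 (2021), 1480--1514.

\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. \emph{Exponential extinction time of the contact process on finite graphs}. Stochastic Process.\ Appl.\ 126 (2016), 1974--2013.

\bibitem{MVY} T.~Mountford, D.~Valesin and Q.~Yao. \emph{Metastable densities for the contact process on power law random graphs}. Electron.\ J.\ Probab.\ 18 (2013), no.~103, 1--36. arXiv:1106.4336.

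\bibitem{Pem} R.~Pemantle. \emph{The contact process on trees}. Ann.\ Probab.\ 20 (1992), 2089--2116.

\end{thebibliography}
\end{document}
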